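\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\qed}{\hfill$\Box$\par\medskip}
\newcommand{\pf}{\noindent\textit{Proof.} }
\newcommand{\1}[1]{{\mathbf 1}\{#1\}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\RR}{{\mathcal R}_\omega}
\newcommand{\BB}{{\mathcal B}}
\newcommand{\NN}{{\mathcal N}}
\newcommand{\IP}{{\mathbb P}}
\newcommand{\IE}{{\mathbb E}}
\newcommand{\IQ}{{\mathbb Q}}
\newcommand{\Po}{{\mathtt P}_{\!\omega}}
\newcommand{\Eo}{{\mathtt E}_\omega}
\newcommand{\e}{{\mathbf e}}
\newcommand{\hM}{{\widehat M}}
\allowdisplaybreaks
\newtheorem{theo}{Theorem}[section]
\newtheorem{lmm}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{rem}[theo]{Remark}

\title{Laws of large numbers for Knudsen billiards with drift and for
random walks in random environment with unbounded jumps}
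\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the Knudsen random walk with drift in a stationary ergodic tube
in~$\R^d$. For $d\geq3$ we prove the law of large numbers in every connected
tube with locally Lipschitz boundary. For $d=2$ we prove it for uniformly
Lipschitz boundaries, with no finite horizon assumption, and show by an example
that uniformity cannot be dropped. For uniformly Lipschitz tubes we give a
formula for the speed and bound it in terms of the depth of the dead ends. In
particular, the ballisticity theorem of Comets and Popov extends to the plane.
We also show that an irreducible random walk in a stationary ergodic environment
on~$\Z$ always has a deterministic speed if its jumps are dominated by an
integrable variable, and we characterize when this speed is nonzero.
\\[.3cm]\textbf{Keywords:} Knudsen random walk, random tube, infinite horizon,
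unbounded jumps, Neveu decomposition, Green function, Venetian blind
\\[.3cm]\textbf{AMS subject classifications:} 60K37. Secondary: 37A30, 60J05
\end{abstract}

\section{Introduction}

In the Knudsen billiard, a particle flies freely in a domain and leaves the wall,
after each collision, in a random direction chosen by the cosine law. The
collision points form a Markov chain, reversible with respect to the surface
measure~\cite{CPSV1}. An irregular channel is modelled by a stationary ergodic
random tube; the diffusive behavior of the chain in such a tube is the subject
of~\cite{CPSV2}.

Comets and Popov~\cite{CP} added a drift by rejecting some of the jumps to the
left. They proved a law of large numbers with positive speed under three main
assumptions: $d\geq3$, a uniformly Lipschitz boundary, and a uniform connectivity
property (their Condition~P), which excludes long dead ends and long parallel
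channels. In the plane the only uniform bound on the tail of a jump is~$C/s$,
which is not integrable. They suggested that the theorem should hold there
nevertheless, and left this open.

Their proof goes through a random walk in random environment (RWRE) on~$\Z$. The
law of large numbers for such walks is classical for nearest neighbor
jumps~\cite{Sol,Al}. It is also well understood for bounded jumps~\cite{Bre},
where nonzero speed is tied to the existence of an absolutely continuous invariant
law for the environment, and on strips~\cite{Gold,Roi}. For unbounded jumps,
Andjel~\cite{An} obtained a zero-one law under exponential tails. The result
of~\cite{CP} allows polynomial tails, but requires uniform ellipticity and a
uniform transience assumption (Condition~D); weakening the latter is a second
problem posed there. Wang~\cite{W} assumes instead that the first passage time has
finite annealed mean and that the jump probabilities are $O(|y|^{-3-\eps})$.
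Faggionato, Gantert and Salvi~\cite{FGS} adapted the method of~\cite{CP} to Mott
variable-range hopping.

We solve both problems. For the RWRE, the speed exists with no transience or
uniform ellipticity assumption, and a condition on the Green function is
necessary and sufficient for it to be nonzero. For the billiard with $d\geq3$, the
speed exists with no uniform assumption on the shape of the tube. For $d=2$, a
uniformly Lipschitz boundary is enough, while a locally Lipschitz one is not: we
construct a polygonal tube in which the particle has no finite speed. For
uniformly Lipschitz tubes in all dimensions, we identify the speed and replace
Condition~P by an exponential moment of the depth of the dead ends, with the
optimal exponent.

Instead of truncating the jumps, we use a dichotomy. If the environment seen from
the particle has an absolutely continuous invariant law, the ergodic theorem
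applies, as in~\cite{Koz}. If it has none, a theorem of Neveu shows that the
particle spends a vanishing fraction of its time at typical places. In one
dimension, a particle which advances linearly by jumps of moderate size cannot
avoid such places, so the speed is zero. For the planar billiard, we prove that
moderate jumps do account for most of the progress. The reason is that a point
with a long view to the right cannot be in a trap. This gives an overshoot
estimate, which plays the role of Lemma~3.1 of~\cite{CP}.

Section~\ref{s_res} contains the definitions and statements. The dichotomy and the
results on RWRE are proved in Section~\ref{s_rwre}, and the laws of large numbers
for the billiard in Section~\ref{s_bil}. The counterexample occupies
Section~\ref{s_ex}.

\section{Formal definitions and results}
\label{s_res}

In both models $\omega$ is the environment, $\IP$ and~$\IE$ refer to its law, and
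$\Po^x,\Eo^x$ refer to the walk started at~$x$ in the fixed environment. We write
$G(x,B)$ for the $\Po^x$-expected total number of visits to~$B$.

\subsection{Random billiards with drift}

Let $d\geq2$, let $\e$ be the first coordinate vector, and put $x_\e=x\cdot\e$.
Open balls are denoted by $\BB(x,r)$, and $\Lambda\subset\R^{d-1}$ is a fixed
closed ball of radius~$\hM$. A \emph{random tube} is a random nonempty connected
open set $\omega\subset\R\times\Lambda$ whose law is invariant and ergodic under
translations along~$\e$, and whose boundary is locally Lipschitz. The last
requirement means that for each $x\in\partial\omega$ there are $\tilde\eps>0$,
$\tilde L<\infty$ and orthonormal coordinates in which
$\omega\cap\BB(x,\tilde\eps)$ is the part of that ball strictly above the graph of
an $\tilde L$-Lipschitz function. The following is assumed only where stated.

\medskip\noindent\textbf{Condition L.} The numbers $\tilde\eps,\tilde L$ can be
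chosen independently of~$x$ and~$\omega$.
\medskip

Let $\nu$ be the surface measure on~$\partial\omega$. Let $\RR$ be the set of
\emph{regular} points, where $\partial\omega$ has a tangent hyperplane, and let
${\mathbf n}(x)$ be the inner normal. By Rademacher's theorem, $\nu$-almost every
point is regular. We say that $x$ \emph{sees}~$y$ if the open segment between them
lies in~$\omega$. The cosine law gives the symmetric transition density
\[
 K(x,y)=\gamma_d\,
 \frac{\big((y-x)\cdot{\mathbf n}(x)\big)\big((x-y)\cdot{\mathbf n}(y)\big)}
 {\|x-y\|^{d+1}}\,\1{x\text{ sees }y},\qquad x,y\in\RR,
\]
where $\gamma_d$ is the normalizing constant. Fix $\lambda>0$ and set
\[
 \hat K(x,y)=e^{-\lambda(x_\e-y_\e)^+}K(x,y),\qquad
 \Theta(x)=1-\int\hat K(x,y)\,d\nu(y).
\]
The \emph{Knudsen random walk with drift} $(\xi_n)$ of~\cite{CP} is the Markov
chain on~$\RR$ with kernel $P(x,dy)=\hat K(x,y)\nu(dy)+\Theta(x)\delta_x(dy)$. It
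is reversible for the measure $\pi(dx)=e^{\lambda x_\e}\nu(dx)$.

\begin{theo}
\label{t_lln}
Suppose that $d\geq3$, or that $d=2$ and Condition~L holds. There is a
deterministic $\hat v\in[0,\infty)$ such that, for $\IP$-a.e.~$\omega$ and all
$x\in\RR$,
\[
 \frac{\xi_n\cdot\e}{n}\to\hat v\qquad\Po^x\text{-a.s.}
\]
\end{theo}

\begin{theo}
\label{t_ex}
For every $\lambda>0$ there is a planar random tube, with locally polygonal
boundary of bounded length per unit slab, such that for $\IP$-a.e.~$\omega$ and
all $x\in\RR$ we have $\limsup_n\xi_n\cdot\e/n=\infty$, $\Po^x$-a.s.
\end{theo}

We now describe the speed. For $t\leq x_\e$, say that $x$ lies in a \emph{pocket
with mouth}~$t$ if its path component in $\bar\omega\cap\{y_\e\geq t\}$ is bounded.
Say that $t$ is an \emph{$R$-junction} if any two points of
$\bar\omega\cap\{y_\e=t\}$ are joined by a path in
$\bar\omega\cap\{|y_\e-t|\leq R\}$. With $\sup\emptyset=-\infty$, define
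\begin{align*}
 D(x)&=0\vee\sup\{x_\e-t: x\text{ lies in a pocket with mouth }t\},\\
 D_R(x)&=\sup\{x_\e-t: x\text{ lies in a pocket whose mouth $t$ is an
 $R$-junction}\}.
\end{align*}
Every $t$ is an $R$-junction for large~$R$, so $D_R(x)\uparrow D(x)$ whenever
$D(x)>0$. Put $U_j=\{x\in\RR:j\leq x_\e<j+1\}$.

\begin{theo}
\label{t_speed}
Let $d\geq2$ and assume Condition~L. Then
$\hat\rho=\lim_{x_\e\to-\infty}G(x,U_0)$ exists $\IP$-a.s., and
\[
 \hat v=1/\IE\hat\rho\qquad(\text{with }1/\infty=0).
\]
There are constants $C<\infty$ and $c_R>0$, depending only on
$d,\hM,\lambda,\tilde\eps,\tilde L$ and, for the latter, on~$R$, such that
\begin{equation}
\label{two_sided}
 c_R\int_{U_0}e^{\lambda D_R}\,d\nu\leq\hat\rho\leq
 C\int_{U_0}e^{\lambda D}\,d\nu .
\end{equation}
Thus $\hat v>0$ if $\IE\int_{U_0}e^{\lambda D}d\nu<\infty$, and $\hat v=0$ if
$\IE\int_{U_0}e^{\lambda D_R}d\nu=\infty$ for some~$R$.
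\end{theo}

Condition~P of~\cite{CP} implies that regular points at horizontal distance at
most~$2$ are linked by at most~$N$ jumps with $K\geq\eps$, for some fixed
$N,\eps$. Such jumps have length at most $(\gamma_d/\eps)^{1/(d-1)}$.
Concatenating these paths towards the right, we see that $D$ is bounded. This
gives the following.

\begin{cor}
Under the assumptions of~\cite{CP} on the tube, the law of large numbers holds
with $0<\hat v<\infty$ also for $d=2$, whether or not the horizon is finite.
\end{cor}

\begin{rem}
\rm The exponent in Theorem~\ref{t_speed} is optimal. Attach to $\R\times(0,1)$
the hooks $\big((a_i,a_i+1)\times(0,3)\big)\cup\big((a_i,a_i+l_i)\times(2,3)\big)$.
Here the $l_i\geq2$ are i.i.d.\ with finite mean, and $(a_i)$ is the stationary
renewal process with $a_{i+1}=a_i+l_i+1$. We have $D(x)=(x_\e-a_i-1)^+$ in the
$i$th hook and $D=0$ elsewhere, and $a_i+3/2$ is a $1$-junction. Hence $\hat v>0$
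if and only if $Ee^{\lambda l_1}<\infty$. Similar transitions are known for biased
walks on percolation clusters, see e.g.~\cite{AH}.
\end{rem}

\subsection{One-dimensional random walk in random environment}

Let $(\omega_{x\,\cdot},x\in\Z)$ be a stationary ergodic sequence of probability
vectors on~$\Z$, with shifts~$\theta_z$. The walk $(S_n)$ jumps from $x$ to $x+y$
with probability~$\omega_{xy}$. We make two assumptions.

\medskip\noindent\textbf{Condition E$'$.} $\IP$-a.s., every sufficiently large
site can be reached from~$0$.

\medskip\noindent\textbf{Condition C$'$.} There is a nonincreasing function~$\phi$
with $\int_0^\infty\phi<\infty$ such that $\sum_{|y|>s}\omega_{0y}\leq\phi(s)$ for
all $s\geq0$, $\IP$-a.s.
\medskip

These are weaker than Conditions~E and~C of~\cite{CP}. Condition~E$'$ holds if the
walk is irreducible, or if $\omega_{01}>0$ a.s. Sums of i.i.d.\ variables show that
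the integrability of~$\phi$ cannot be relaxed in the next theorem.

\begin{theo}
\label{t_rw}
Under Conditions E$'$ and C$'$ there is a deterministic $v\in\R$ such that
$S_n/n\to v$, $\Po^0$-a.s., for $\IP$-a.e.~$\omega$.
\end{theo}

\begin{theo}
\label{t_rw2}
Assume Conditions E$'$ and C$'$, and let
$\rho=\liminf_n\frac1n\sum_{|x|\leq n}G(x,0)$. The following are equivalent:
\begin{itemize}
\item[(a)] $v\neq0$;
\item[(b)] $0<\IE\rho<\infty$;
\item[(c)] $G(0,0)<\infty$ a.s., and the chain $(\theta_{S_n}\omega)$ has an
invariant law $\IQ\ll\IP$.
\end{itemize}
In that case the lower limit is a limit, $|v|=1/\IE\rho$, and $\IQ$ is unique and
ergodic, with $d\IQ/d\IP=|v|\rho>0$ and $v=\int\Eo^0S_1\,d\IQ$. In all cases,
$|v|\geq1/\IE G(0,0)$.
\end{theo}

\begin{rem}
\rm Condition~D of~\cite{CP} bounds $G(0,0)$ by a constant and makes the time spent
on the negative half-line finite, so it gives $v>0$. The hypothesis of~\cite{W}
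also gives $v>0$: by decomposing at ladder times, it makes the annealed mean time
to pass~$n$ at most linear in~$n$.
\end{rem}

\section{Proofs for RWRE}
\label{s_rwre}

We work in a setting which covers both models. Let $\theta$ be an invertible
ergodic measure-preserving map of $(\Omega,\IP)$. To each~$\omega$ we attach,
measurably, a Borel set $E_\omega\subset\R^d$, $d\geq1$, with a measure~$\nu$ and a
Markov kernel~$P$ on it. Replacing $\omega$ by $\theta\omega$ translates all three
by~$-\e$. The slabs $U_j=\{x\in E_\omega:j\leq x_\e<j+1\}$ satisfy
$0<\nu(U_j)<\infty$. Let $(X_n)$ be the chain, and put
\[
 Z_n=X_n\cdot\e,\qquad\Delta_n=Z_n-Z_{n-1},\qquad
 \tilde P=\sum_{n\geq1}2^{-n}P^n .
\]
We assume that for a.e.~$\omega$ and all $x\in E_\omega$:
\begin{itemize}
\item[(A1)] $P(x,\{x\})<1$, and off~$x$ the measure $P(x,\cdot)$ has a
$\nu$-density. On $\{|y_\e-x_\e|\geq\delta\}$, $\delta>0$, this density is at most
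a deterministic constant~$C_\delta$.
\item[(A2)] For some $s$, the restriction of $\nu$ to $\{y_\e\geq s\}$ is absolutely
continuous with respect to $\tilde P(x,\cdot)$.
\item[(A3)] $\Po^x[|\Delta_1|>s]\leq\phi(s)$, with $\phi$ deterministic and
$\phi(s)\to0$ as $s\to\infty$.
\end{itemize}
The RWRE satisfies these with the counting measure. By~(A1), from its first move
on, the chain avoids any given $\nu$-null set.

A function $f=f_\omega(x)$ is \emph{covariant} if
$f_{\theta\omega}(x-\e)=f_\omega(x)$, and similarly for two variables. We identify
covariant functions with functions on $\{(\omega,x):x\in U_0\}$, which carries the
$\sigma$-finite measure $m(f)=\IE\int_{U_0}f\,d\nu$. For covariant $q,f\geq0$,
splitting according to the slab of arrival and shifting gives
\[
 m(q\,Pf)=\IE\int_{U_0}f\,d\big((q\nu)P\big).
\]
So $q\mapsto d((q\nu)P)/d\nu$ is a positive contraction of $L^1(m)$ with
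adjoint~$P$. An \emph{invariant density} is a fixed point $q\geq0$ with $m(q)=1$.
Taking $f=1$ shows that
\begin{equation}
\label{subinv}
 0<m(q)<\infty,\quad(q\nu)P\leq q\nu\quad\Longrightarrow\quad
 q/m(q)\text{ is an invariant density}.
\end{equation}
Given an invariant density, ${\mathbf P}^q$ and ${\mathbf E}^q$ refer to the chain
with $(\omega,X_0)$ drawn from~$qm$.

\begin{lmm}
\label{l_zero}
Let $f\geq0$ be covariant, with $m(\tilde Pf=0)>0$. Then $f=0$ $m$-a.e. If also
$Pf=f$, then a.s.\ $f$ vanishes everywhere on~$E_\omega$.
\end{lmm}

\pf By (A2), with positive probability $\int_{U_j}f\,d\nu=0$ for all large~$j$. The
ergodic theorem gives $m(f)=0$. If $Pf=f$, then $f(x)=P(x,\{x\})f(x)$ for all~$x$,
so $f(x)=0$ by~(A1). \qed

\begin{prop}
\label{p_pos}
An invariant density~$q$, if it exists, is unique and $m$-a.e.\ positive. Let $F$
be a real covariant function with ${\mathbf E}^qF(X_0,X_1)^-<\infty$. Then for
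a.e.~$\omega$ and all~$x$,
\[
 \frac1n\sum_{k<n}F(X_k,X_{k+1})\to{\mathbf E}^qF(X_0,X_1)\qquad\Po^x\text{-a.s.}
\]
\end{prop}

\pf Let $A$ be the event that the upper (or the lower) limit of these averages
exceeds a given number. Then $u(x)=\Po^x[A]$ is covariant, $Pu=u$, and
$u(X_n)\to{\mathbf 1}_A$ a.s. Under ${\mathbf P}^q$ the sequence $u(X_n)$ is
stationary, so $u(X_0)\in\{0,1\}$. Lemma~\ref{l_zero}, applied to $u$ or to $1-u$,
shows that $u\equiv0$ a.s.\ or $u\equiv1$ a.s. Thus the upper and lower limits are
constants, independent of $\omega$ and~$x$. Birkhoff's theorem under
${\mathbf P}^q$ identifies both.

These limits determine $q$, which is therefore unique. Finally,
$m(q\,\tilde P\1{q=0})=m(q\1{q=0})=0$, so $q>0$ a.e.\ by Lemma~\ref{l_zero}. \qed

For real $t\geq Z_0$, define the passage time and the overshoot by
\[
 T_t=\min\{n:Z_n>t\},\qquad O_t=Z_{T_t}-t .
\]
Put $Z_n^*=\max_{k\leq n}Z_k-Z_0$, and let $\ell_n(s)$ be the Lebesgue measure of
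$\{t\in[Z_0,Z_0+Z_n^*):O_t\leq s\}$. The levels with $T_t=k$ contribute at most
$s\wedge\Delta_k^+$ to $\ell_n(s)$, and at most $(\Delta_k-s)^+$ to
$Z_n^*-\ell_n(s)$.

\begin{prop}
\label{p_null}
Suppose that there is no invariant density. Then for a.e.~$\omega$, all~$x$ and
all $s>0$, we have $\ell_n(s)=o(n+Z_n^*)$, $\Po^x$-a.s. If, moreover,
$\Po^x[\Delta_1>s]$ is bounded by a deterministic nonincreasing integrable function
of~$s$, then $Z_n^*=o(n)$. The same statements hold for $-Z_n$.
\end{prop}

\pf We use Neveu's decomposition \cite[\S3.4, Theorem~4.6]{Kr} in the following
form. If a positive contraction~$T$ of~$L^1$ of a $\sigma$-finite measure has no
nonzero nonnegative fixed point, then there are a bounded $g>0$ and integers
$0\leq k_1<k_2<\cdots$ such that $\sum_iT^{*k_i}g\in L^\infty$.

Take such a $g$ for $T^*=P$, and let $g_l=l^{-1}\sum_{k<l}P^kg$. In $L^\infty(m)$ we
have $\|\sum_iP^{k_i}g_l\|\leq C$, while $\|g_l-P^{k_i}g_l\|\to0$ as $l\to\infty$
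for each~$i$. Hence $\|g_l\|\to0$. Now $g-g_l=f-Pf$ for some bounded~$f$, and
$\sum_{k\leq n}(f-Pf)(X_k)=o(n)$ by the strong law for bounded martingale
differences. It follows that for a.e.~$\omega$ and all~$x$,
\begin{equation}
\label{rare}
 \sum_{k\leq n}g(X_k)=o(n)\qquad\Po^x\text{-a.s.}
\end{equation}

Fix $\delta>0$. Choose $r$ with $\phi(r)\leq\delta$, and put
$\eta=\delta/(C_\delta(r+2))$. Call $U_j$ \emph{bad} if
$\nu(U_j\cap\{g<\eps\})>\eta$, where $\eps>0$ is so small that $U_0$ is bad with
probability at most~$\delta$. Let $t$ be a level counted in $\ell_n(s)$, and let
$k=T_t$. At least one of four cases occurs.
\begin{itemize}
\item $X_k$ is in a bad slab $U_j$. Then $t\in[j-s,j+1)$ and
$Z_0-1<j\leq Z_0+Z_n^*$. By the ergodic theorem, these levels have measure at most
$2\delta(s+1)Z_n^*+O(1)$.
\item $\Delta_k<\delta$. These levels have measure at most $\delta n$.
\item $\Delta_k\geq\delta$, $g(X_k)<\eps$, and $X_k$ is not in a bad slab. At each
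step this has conditional probability at most
$\phi(r)+C_\delta(r+2)\eta\leq2\delta$. These levels therefore have measure at most
$2\delta sn+o(n)$.
\item $g(X_k)\geq\eps$. By \eqref{rare}, these levels have measure $o(n)$.
\end{itemize}
Since $\delta$ is arbitrary, the first claim follows.

Under the additional assumption, the $\Delta_k$ can be dominated by i.i.d.\
integrable variables~$Y_k$. Then
$\limsup_n(Z_n^*-\ell_n(s))/n\leq E(Y_1-s)^+$, and we let $s\to\infty$. We did not
use (A2), so the proof also applies to the reflected chain. \qed

\noindent\textit{Proof of Theorem~\ref{t_rw}.} If there is an invariant density,
apply Proposition~\ref{p_pos} to $F(x,y)=y-x$. Otherwise Proposition~\ref{p_null}
gives $v=0$. \qed

\noindent\textit{Proof of Theorem~\ref{t_rw2}.} The previous proof shows that (a)
implies~(c).

Assume (b). Then $G(0,0)<\infty$ a.s. Since $G(x,y)\leq G(y,y)$, shifting the range
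of summation does not affect the lower limit, and so
$\rho(\theta_y\omega)=\liminf_n\frac1n\sum_{|x|\leq n}G(x,y)$. By Fatou's lemma and
$GP\leq G$, this is a subinvariant measure in~$y$. Now \eqref{subinv} gives~(c).

Assume (c), let $q=d\IQ/d\IP$, and write $q(x)=q(\theta_x\omega)$.
Proposition~\ref{p_pos} gives uniqueness, ergodicity, $q>0$, and
$v=\int\Eo^0S_1\,d\IQ$. Extend the stationary chain to negative times. Given
$\omega$, the process $\check S_k=S_{-k}$ is a Markov chain with kernel
$q(y)P(y,x)/q(x)$; denote its expectation by $\check{\mathtt E}$. Forward and
backward ergodic averages have the same limits, so $\check S_k/k\to-v$.

Let $A=\{G(0,0)\leq bq(0)\}$, with $b$ so large that $\IP[A]>0$, and put
\[
 W_n=\sum_{k\geq0}
 \frac{\1{|\check S_k|\leq n,\ \theta_{\check S_k}\omega\in A}}{q(\check S_k)} .
\]
By the ergodic theorem $W_n/n\to\IP[A]/|v|$ a.s., the limit being infinite if
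$v=0$. Also,
\[
 \check{\mathtt E}^yW_n=\frac1{q(y)}\sum_{|x|\leq n}\1{\theta_x\omega\in A}\,G(x,y)
 \leq(2n+1)\frac{G(y,y)}{q(y)} .
\]
This is at most $(2n+1)b$ when $\theta_y\omega\in A$. Expanding the square and using
the Markov property, we get
$\check{\mathtt E}^0W_n^2\leq2(2n+1)b\,\check{\mathtt E}^0W_n=O(n^2)$. Thus $W_n/n$
is bounded in~$L^2$. Consequently $v\neq0$, and
\[
 \frac1n\sum_{|x|\leq n}\1{\theta_x\omega\in A}\,G(x,0)\to\frac{q(0)\IP[A]}{|v|}.
\]
The omitted sites contribute at most $2G(0,0)\IP[A^c]$ in the limit. Letting
$b\to\infty$, we find that the limit defining~$\rho$ exists and equals $q(0)/|v|$.
This proves (a), (b) and the formulas.

Finally, the time spent in $[-n,n]$, divided by~$n$, tends to $1/|v|\in(0,\infty]$.
Its annealed mean is at most $(2n+1)\IE G(0,0)$. If $\IE G(0,0)<\infty$, Fatou's
lemma gives $v\neq0$. The same argument with $[0,n]$ or $[-n,0]$, according to the
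sign of~$v$, then gives $1/|v|\leq\IE G(0,0)$. \qed

\section{Proofs for the random billiard}
\label{s_bil}

For an ergodic flow, the time-$a$ map is ergodic for all but countably
many~$a$~\cite{PS}. Dilating the tube by a factor close to~$1$ and
adjusting~$\lambda$, we may assume that the unit translation is ergodic. We use the
notation of Section~\ref{s_rwre} with $X_n=\xi_n$, and put
$\tilde K=\sum_{n\geq1}2^{-n}\hat K^n$, so that
$\tilde P(x,dy)\geq\tilde K(x,y)\nu(dy)$. Positive constants $c,C$ may change from
line to line, and depend only on $d,\hM,\lambda,\tilde\eps,\tilde L$.

The direction of a chord of horizontal length greater than~$s$ has transversal
component at most $2\hM/s$. Such directions have measure at most $Cs^{1-d}$. We
therefore have
\begin{gather}
 K(x,y)\leq\gamma_d\|x-y\|^{1-d},\qquad\Po^x[\Delta_1<-s]\leq e^{-\lambda s},
 \label{basic}\\
 \int_{|y_\e-x_\e|>s}K(x,y)\,d\nu(y)\leq Cs^{1-d},\label{tail}\\
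 \int_{x_\e\leq t}\int_{y_\e>t+s}K(x,y)\,d\nu(y)\,d\nu(x)\leq C(1+s)^{1-d},
 \qquad s\geq0.\label{flux}
\end{gather}
To see \eqref{flux}, fix a direction~$w$ and consider the points $x$ with
$x_\e\leq t$ whose ray in direction~$w$ passes~$t+s$. Projection along~$w$ maps them
injectively into $\{t\}\times\Lambda$. So the $\nu$-integral of
$w\cdot{\mathbf n}(x)$ over them is at most~$|\Lambda|$, and it remains to integrate
over~$w$.

Under Condition~L we also have $\nu(U_j)\leq C$, and $\nu(\BB(x,\eta))\geq c(\eta)$
for $x\in\partial\omega$. The next lemma is a uniform local version of the Doeblin
condition proved in~\cite{CPSV1} for bounded domains.

\begin{lmm}
\label{l_conn}
Under Condition~L, $\tilde K(x,y)\geq c(r)>0$ whenever $x,y\in\RR$ are joined by a
path in~$\bar\omega$ of horizontal extent at most~$r$. Without Condition~L,
$\tilde K(x,y)>0$ for all $x,y\in\RR$.
\end{lmm}

\pf Assume Condition~L and put $L=1+\tilde L$. The chart at a boundary point~$z_0$
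provides a unit vector~$a$ and an $L$-Lipschitz function~$\Phi$ such that
$\Phi(z+sa)=\Phi(z)+s$ and $\omega=\{\Phi>0\}$ in $\BB(z_0,\tilde\eps)$.

Call a segment $[x_0,y_0]$ with ends in $\partial\omega$ \emph{$\beta$-thick} if its
length is in $[\beta,1/\beta]$ and
$\BB(z,\beta\min(\|z-x_0\|,\|z-y_0\|))\subset\omega$ for each of its interior
points~$z$. Say that $y\in\partial\omega$ is \emph{$\beta'$-open} in the
direction~$w$ if $\BB(y+sw,\beta's)\subset\omega$ for $0<s\leq\beta'$.

\smallskip\noindent\textit{Step 1: thick segments.} Let $[x_0,y_0]$ be
$\beta$-thick, and let $w$ be the direction from $y_0$ to~$x_0$. We claim that, with
$\beta'=\beta'(\beta)$ and for any $\eta>0$, the points of $\BB(y_0,\eta)$ which are
$\beta'$-open in the direction~$w$ have measure at least $c(\beta,\eta)$.

Use the chart at~$y_0$, and put $w'=w-\beta a/2$ and
$s_0=\min(\beta/2,\tilde\eps/8)$. For $0\leq s\leq s_0$, thickness gives
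$\Phi(y_0+sw)\geq\beta s$, so $\Phi(y_0+sw')\geq\beta s/2$. Take
$\delta=\delta(\beta,\eta)$ small and $z\in\BB(y_0-\delta a,\delta/L)$. Then
$\Phi(z)<0$ and $\Phi(z+sw')\geq\beta s/2-2L\delta$. So the last zero of
$s\mapsto\Phi(z+sw')$ in $[0,s_0]$ is at most $4L\delta/\beta$. The corresponding
point~$y$ lies in $\partial\omega\cap\BB(y_0,\eta)$, and
\[
 \Phi(y+sw)=\Phi(y+sw')+\beta s/2\geq\beta s/2,\qquad0\leq s\leq s_0/2 .
\]
Thus $y$ is $\beta'$-open for $\beta'=\min(s_0/2,\beta/(2L))$. The projection of these
points along~$w'$ contains that of a ball of radius $\delta/L$, which proves the
claim. The same holds at~$x_0$ with the direction~$-w$.

Now let $x\in\BB(x_0,\eta)$ and $y\in\BB(y_0,\eta)$ be regular and $\beta'$-open in
the directions $-w$ and~$w$. If $\eta$ is small in terms of $\beta,\beta'$, the
direction from $y$ to~$x$ is within $\beta'/2$ of~$w$. Then the two end pieces of
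length~$\beta'$ of $(x,y)$ lie in~$\omega$, and both cosines in $K(x,y)$ are at least
$\beta'/2$. The rest of $(x,y)$ lies in~$\omega$ by thickness. Hence
$K(x,y)\geq c(\beta,\beta')$.

\smallskip\noindent\textit{Step 2: nearby points.} Use the chart at
$x_0\in\partial\omega$. Let $\mathcal C=\{z:z\cdot a>\kappa\|z\|\}$, with $\kappa<1$
such that all unit vectors $w\in\mathcal C$ are within $1/(2L)$ of~$a$. For such~$w$
we have $\Phi(x+sw)\geq\Phi(x)+s/2$. So all boundary points in
$\BB(x_0,\tilde\eps/2)$ are $c$-open in all these directions.

Let $b$ be the infimum of $\|z\|^2/(z\cdot a-\kappa\|z\|)$ over $z\in\mathcal C$ with
$x_0+z\notin\omega$. By homogeneity $\omega$ contains a ball of radius~$cb$, so
$b\leq C$. Admissible $z$ satisfy $\|z\|\geq\tilde\eps$, so the infimum is attained
at some~$z_0$ with $\tilde\eps\leq\|z_0\|\leq b$. Put
$\psi(z)=\|z\|^2-b(z\cdot a-\kappa\|z\|)$. Then $x_0+z\in\omega$ whenever
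$\psi(z)<0$, and $\psi(\tau z_0)=-\tau(1-\tau)\|z_0\|^2$ for $\tau\in[0,1]$. Since
$\psi$ is $C$-Lipschitz on $\BB(0,b+1)$, the segment $[x_0,x_0+z_0]$ is $c$-thick.

By Step~1 there are a constant $\eta_0\leq\min(1/2,\tilde\eps/4)$ and a set
$A\subset\BB(x_0+z_0,\eta_0)$ with $\nu(A)\geq c$, such that $K\geq c$ on
$B_{x_0}\times A$, where $B_{x_0}=\RR\cap\BB(x_0,\eta_0)$. By symmetry,
$K^2\geq c$ on $B_{x_0}\times B_{x_0}$. We also record that, for a constant $c_0>0$,
\begin{equation}
\label{move}
 \Po^x[\|\xi_1-x\|\geq\tilde\eps/2]\geq c_0\qquad\text{for all }x\in\RR .
\end{equation}

\noindent\textit{Step 3: chaining.} Let $\NN$ be a maximal $\eta_0/8$-separated subset
of $\partial\omega$. It has at most $C$ points per unit slab. For $z\in\bar\omega$,
let $\NN(z)$ consist of the points of~$\NN$ at distance at most $\eta_0/8$ from some
boundary point nearest to~$z$. Call $p,p'$ \emph{neighbors} if they belong to a
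common $\NN(z)$.

Let $u,u'$ be the corresponding nearest points. If $\|u-u'\|\leq\eta_0/8$, then
$\nu(B_p\cap B_{p'})\geq c$. Otherwise $[u,u']$ is a chord of an inscribed ball of
radius at most~$\hM$, and is therefore $c$-thick. By Steps 1 and~2, $K^4\geq c$ or
$K^5\geq c$ on $B_p\times B_{p'}$. All the jumps used have bounded length, so the
same is true for~$\hat K$. In particular,
\begin{equation}
\label{neigh}
 \tilde K\geq c\quad\text{on }(B_p\cup B_{p'})^2\text{ for neighbors }p,p' .
\end{equation}

The sets $\{z:p\in\NN(z)\}$ form a locally finite closed cover of~$\bar\omega$. So,
given a path from $z$ to~$z'$, any $p\in\NN(z)$ and $p'\in\NN(z')$ are linked by a
chain of distinct successive neighbors, all within $\hM+1$ of the path. For a path
of extent at most~$r$, the chain has at most $C(r)$ points. Composing the above
bounds proves the first assertion.

Without Condition~L, join $x$ to~$y$ by any path. By compactness, the charts within
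$\hM+1$ of it have uniform constants. These bound~$b$ in Step~2, so the remaining
charts used also lie in a bounded region. The proof then applies, with constants
depending on $\omega$ and the path. \qed

Thus (A1)--(A3) hold in every random tube. Note also that
\begin{equation}
\label{finite_T}
 \text{if }\sup\nolimits_j\nu(U_j)<\infty,\text{ then }T_t<\infty\
 \Po^x\text{-a.s.\ for all }x,t .
\end{equation}
Indeed, $u(x)=\Po^x[T_t=\infty]$ vanishes for $x_\e>t$, is $\pi$-integrable, and
satisfies $u\leq Pu$. Hence $u=\tilde Pu$ a.e. By Lemma~\ref{l_conn}, $u=0$ a.e.,
and then everywhere by~(A1).

We turn to the Green function. Start the walk from a subprobability measure $f\nu$
on $\{x_\e\leq t\}$. Let $P_t$ be the kernel killed outside this set, and put
$f_0(x)=e^{-\lambda x_\e}f(x)$. By reversibility, the expected occupation measure at
the times $n\leq N$, $n<T_t$, is $h\pi$, where
\[
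 h=\sum_{n\leq N}P_t^nf_0 .
\]
We have $h\in L^1(\pi)$, $h\leq f_0+Ph$, and $h=0$ on $\{x_\e>t\}$. The next lemma
does not need Condition~L.

\begin{lmm}
\label{l_osc}
Let $V,V'\subset\{x_\e\geq s\}$ be bounded sets of $\nu$-measure at least~$\delta$,
with $\tilde K\geq\delta$ on $(V\cup V')^2$. Then the $\nu$-averages of~$h$ over $V$
and~$V'$ differ by at most $8\delta^{-3}e^{-\lambda s}$.
\end{lmm}

\pf Since $(h-Ph)^+\leq f_0$ and $\int(h-Ph)\,d\pi=0$, we have
$\|h-Ph\|_{L^1(\pi)}\leq2$. Hence
$\|h-\tilde Ph\|_{L^1(\pi)}\leq\sum_n2n2^{-n}=4$. Let $a$ be a median of~$h$ on
$W=V\cup V'$. Let $\psi=\mathrm{sign}(h-a)$, with the value in $[-1,1]$ on $\{h=a\}$
chosen so that $\int_W\psi\,d\nu=0$. By reversibility,
\begin{align*}
 8&\geq\iint(h(x)-h(y))(\psi(x)-\psi(y))\,\pi(dx)\tilde P(x,dy)\\
 &\geq2\delta e^{\lambda s}\nu(W)\int_W|h-a|\,d\nu,
\end{align*}
where we restricted the nonnegative integrand to~$W^2$. So both averages are within
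$4\delta^{-3}e^{-\lambda s}$ of~$a$. \qed

Put $R_0=\hM+2$. Let $b_t(x)\leq x_\e$ be the supremum of the numbers~$b$ such that
$x$ is joined to $\{y_\e\geq t+R_0\}$ by a path in $\bar\omega\cap\{y_\e\geq b\}$.

\begin{lmm}
\label{l_green}
Under Condition~L, $h\leq C(1+\sup f)\,e^{-\lambda b_t}$.
\end{lmm}

\pf We may suppose that $f$ is bounded. Let $u=he^{\lambda b_t}$. Since
$Pe^{-\lambda x_\e}\leq2e^{-\lambda x_\e}$, the supremum $\|u\|$ is finite.

Let $p\in\NN(x)$. Take a path from~$x$ to $\{y_\e\geq t+R_0\}$ inside
$\{y_\e\geq b_t(x)-1\}$, and the associated chain of distinct neighbors starting
at~$p$. Its last patch lies in $\{y_\e>t\}$, where $h=0$. Apply Lemma~\ref{l_osc}
and~\eqref{neigh} along the chain. As there are at most $C$ points per slab, we get
a geometric series, and $\int_{B_p}h\,d\nu\leq Ce^{-\lambda b_t(x)}$. This holds for
all~$x$ within $\eta_0/8$ of~$p$. Hence
\begin{equation}
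\label{L1}
 \int_{U_j}u\,d\nu\leq C\qquad\text{for all }j .
\end{equation}

If $x$ sees~$y$, then $b_t(y)\geq\min(b_t(x),y_\e)$, so
$b_t(x)-b_t(y)\leq(x_\e-y_\e)^+$. Thus $h\leq f_0+Ph$ implies
\[
 (1-\Theta(x))u(x)\leq\sup f+\int K(x,y)u(y)\,d\nu(y).
\]
Take $\eps<\tilde\eps/2$ and $r>1$, and split the integral into three parts. On
$\|x-y\|<\eps$ we have $K\leq e^{\lambda\eps}\hat K$, so by~\eqref{move} this part
is at most $e^{\lambda\eps}(1-\Theta(x)-c_0)\|u\|$. By~\eqref{tail}, the part
$|x_\e-y_\e|>r$ is at most $Cr^{1-d}\|u\|$. By \eqref{basic} and~\eqref{L1}, the
rest is at most $C\eps^{1-d}r$. For small~$\eps$ and large~$r$ we obtain
\[
 (1-\Theta(x))u(x)\leq\sup f+C+(1-\Theta(x)-c_0/2)\|u\| .
\]
Dividing by $1-\Theta(x)\in[c_0,1]$ gives
$\|u\|\leq(\sup f+C)/c_0+(1-c_0/2)\|u\|$. \qed

\begin{lmm}
\label{l_over}
Assume Condition~L. For all $x\in\RR$, $t\geq x_\e$ and $s\geq1$,
\begin{equation}
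\label{over}
 \Po^x[O_t>s]\leq Cs^{1-d}.
\end{equation}
For bounded $B\subset\RR$,
\begin{equation}
\label{Gbound}
 G(x,B)\leq G_0(x,B)+C\int_Be^{\lambda D}\,d\nu<\infty,
\end{equation}
where $G_0(x,B)\leq C$ and $G_0(x,B)\to0$ as $x_\e\to-\infty$.
\end{lmm}

\pf Let $\sigma$ be the time of the first jump of length at least $\tilde\eps/2$.
By~\eqref{move}, $\Po^x[\sigma>n]\leq(1-c_0)^n$. By~\eqref{basic}, $\xi_\sigma$ has
a density bounded by $C\Eo^x\sigma\leq C$.

To prove~\eqref{over} we may take $s\geq R_0$. By~\eqref{tail},
$\Po^x[O_t>s,T_t\leq\sigma]\leq Cs^{1-d}$. On $\{T_t>\sigma\}$, restart the walk
at~$\sigma$. A point~$y$ with $y_\e\leq t$ from which it can jump beyond $t+s$ sees
a point of $\{z_\e\geq t+R_0\}$, so $b_t(y)=y_\e$. By Lemma~\ref{l_green}, the
occupation measure before~$T_t$ has $\nu$-density at most~$C$ at all such points.
Now \eqref{flux} gives~\eqref{over}.

Let $G_0$ count the visits before~$\sigma$. Since $b_t(y)\geq y_\e-D(y)$, the first
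inequality in~\eqref{Gbound} follows from Lemma~\ref{l_green} as $N,t\to\infty$. It
remains to see that $D$ is locally bounded. The compact set
$\bar\omega\cap\{|y_\e|\leq n\}$ lies in a single path component of
$\bar\omega\cap\{y_\e\geq-n'\}$ for some~$n'$, because $\bar\omega$ is connected and
locally path connected. This component contains all of
$\bar\omega\cap\{y_\e\geq n\}$. So $D\leq n+n'$ on $\{|y_\e|\leq n\}$. \qed

\noindent\textit{Proof of Theorem~\ref{t_lln}.} For $d\geq3$, the
bound~\eqref{tail} is integrable, and Propositions \ref{p_pos} and~\ref{p_null} give
a finite deterministic limit.

Let $d=2$ and assume Condition~L. We claim that for a large constant~$s$,
\begin{equation}
\label{half}
 Z_n^*\leq2\ell_n(s)+O(1)\qquad\Po^x\text{-a.s.}
\end{equation}
Measure levels from $Z_0$, and let $I_t=\1{O_t>s}$, $n=4^k$, $r=2^k$. For
$t\geq r$, let $I_t'$ be the conditional expectation of~$I_t$ given the path up to
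$T_{t-r}$. By~\eqref{over}, $I_t'\leq C/s+\1{O_{t-r}>r}$. The variables $I_t-I_t'$
and $I_u-I_u'$ are orthogonal when $|t-u|\geq r$. Therefore
\[
 \Eo^x\Big(\frac1n\int_r^n(I_t-I_t')\,dt\Big)^2\leq\frac{2r}{n},\qquad
 \Eo^x\,\frac1n\int_r^n\1{O_{t-r}>r}\,dt\leq\frac Cr .
\]
Both bounds are summable in~$k$. So $\limsup\frac1n\int_0^nI_t\,dt$ is at most $C/s$
along the powers of~$4$, and at most $4C/s$ along the reals. This
proves~\eqref{half}.

If there is an invariant density, then $Z_n/n$ tends to a constant in
$(-\infty,\infty]$, by Proposition~\ref{p_pos} and~\eqref{basic}. This constant is
finite by~\eqref{half}, since $\ell_n(s)\leq sn$. If there is none,
Proposition~\ref{p_null} and~\eqref{half} give $Z_n^*=o(n)$. The same proposition
for $-Z_n$, with~\eqref{basic}, gives $\min_{k\leq n}Z_k=o(n)$.

Finally, in all dimensions and for $\eps>0$, the invariance of~$\pi$
and~\eqref{flux} give
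\[
 \int_{U_0}\Po^x[Z_n\leq-\eps n]\,d\pi(x)
 \leq n\iint_{y_\e\leq-\eps n<x_\e}e^{\lambda y_\e}K(x,y)\,d\nu\,d\nu
 \leq Cne^{-\lambda\eps n}.
\]
Hence $\hat v\geq0$. \qed

\noindent\textit{Proof of Theorem~\ref{t_speed}.} Fix $s\geq1$ such that the
right-hand side of~\eqref{over} is at most~$1/2$. Let $V_t$ be the set of regular
points joined to $\{y_\e=t\}$ by a path in $\bar\omega\cap\{|y_\e-t|\leq s\}$. Then
$\nu(V_t)\geq c$, and by \eqref{finite_T} and Lemma~\ref{l_conn},
\begin{equation}
\label{junction}
\begin{gathered}
 \Po^x[\xi_{T_t}\in V_t]\geq1/2\quad\text{if }x_\e\leq t,\\
 \tilde K\geq c_R\text{ on }V_t\times V_t\quad\text{if $t$ is an $R$-junction}.
\end{gathered}
\end{equation}

\noindent\textit{Step 1: the limit exists.} Let $B$ be bounded. The function
$u=G(\cdot,B)$ is bounded by~\eqref{Gbound}; let $\mathrm{osc}(t)$ be its
oscillation on $\{x_\e\leq t\}$. By ergodicity, for some~$R$ there are a.s.\
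$R$-junctions $t\to-\infty$. For such~$t$ put $\tau=T_t+\eta$, where $\eta$ is
independent and equals $n\geq1$ with probability~$2^{-n}$. By~\eqref{junction}, for
$x_\e\leq t$ the law of~$\xi_\tau$ dominates $\frac12c_R\,\nu|_{V_t}$. By
\eqref{over} and~\eqref{tail},
\[
 \eps_t:=\sup_{x_\e\leq t}\Po^x\Big[\max_{n\leq\tau}Z_n>t/2\Big]\to0
 \qquad\text{as }t\to-\infty .
\]
Once $B\subset\{y_\e>t/2\}$, we have
$0\leq u(x)-\Eo^xu(\xi_\tau)\leq\eps_t\sup u$. Hence
$\mathrm{osc}(t)\leq(1-c_R')\,\mathrm{osc}(t/2)+3\eps_t\sup u$, with $c_R'>0$. As
$\mathrm{osc}$ is monotone, it tends to~$0$.

Thus $\mu(B)=\lim_{x_\e\to-\infty}G(x,B)$ exists. By~\eqref{Gbound}, $\mu$ is a
measure with $\mu\leq Ce^{\lambda D}\nu$, which is the upper bound
in~\eqref{two_sided}. It is covariant under all translations along~$\e$. From
$GP\leq G$ and~\eqref{junction} we get $\mu P\leq\mu$ and $\mu(V_t)\geq1/2$.

\smallskip\noindent\textit{Step 2: the formula.} If there is no invariant density,
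then $\hat v=0$, and $\IE\hat\rho=\IE\mu(U_0)=\infty$ by~\eqref{subinv}.

Suppose that there is one, $q$. Let $J_n=\{1,\dots,\lfloor\hat vn\rfloor\}$ and
$F_n=\bigcup_{j\in J_n}U_{-j}$. By invariance,
$\int\sum_{k<n}P^k(x,U_0)q(x)\,d\nu=n\int_{U_0}q\,d\nu$. The Markov property then
gives
\[
 \Big|\int_{F_n}G(x,U_0)q(x)\,d\nu-n\int_{U_0}q\,d\nu\Big|
 \leq Y_n\sup_xG(x,U_0),
\]
where
\[
 Y_n=\int_{F_n}\Po^x[\exists k\geq n:\xi_k\in U_0]\,q\,d\nu
 +\int_{F_n^c}\Po^x[\exists k<n:\xi_k\in U_0]\,q\,d\nu .
\]
By shifting, $\IE Y_n$ is the ${\mathbf P}^q$-mean of the number of slabs $U_j$,
$j\in J_n$, visited from time~$n$ on, plus the number of slabs $U_j$,
$j\notin J_n$, visited before time~$n$. This count is at most $(1+\hat v)n$, and it
is a.s.\ $o(n)$ by Theorem~\ref{t_lln}. So $\IE Y_n=o(n)$.

On the other hand, $n^{-1}\int_{F_n}G(x,U_0)q\,d\nu\to\hat v\hat\rho$, by Step~1 and
the ergodic theorem. Hence $\hat v\hat\rho=\int_{U_0}q\,d\nu$ a.s. It follows that
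$\hat v>0$ and $\hat v\,\IE\hat\rho=1$. The initial dilation does not affect this
formula, because $\IE\mu(0\leq x_\e<a)$ is linear in~$a$.

\smallskip\noindent\textit{Step 3: the lower bound.} Let $g=d\mu/d\pi$. By
reversibility $Pg\leq g$ a.e., so $g(\xi_n)$ is a supermartingale for a.e.\ starting
point~$x$. Suppose that such an~$x$ lies in a pocket whose mouth~$t$ is an
$R$-junction. From $\mu\geq\mu\tilde P$ and~\eqref{junction} we get
$g\geq c_R''e^{-\lambda t}$ a.e.\ on~$V_t$. By~\eqref{finite_T} the walk leaves the
pocket, so it visits $\{y_\e<t\}$. After that it hits~$V_t$ with probability at
least~$1/2$. Hence $g(x)\geq\frac12c_R''e^{-\lambda t}$. Taking the supremum
over~$t$ gives $d\mu/d\nu\geq\frac12c_R''e^{\lambda D_R}$. \qed

\section{Proofs for the irregular planar tube}
\label{s_ex}

Here $d=2$, directions are angles measured from~$\e$, and $c,C$ depend only
on~$\lambda$. We place in a strip clouds of small obstacles, which can hold the
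particle for about $M$ steps and then release it at an angle of at most~$1/M$. Each
cloud is almost transparent to the flatter rays sent by larger devices.

A \emph{diamond} is a closed square with a horizontal diagonal. The following lemma
is a version of the classical iterated Venetian blind construction, see~\cite{Fal}.

\begin{lmm}
\label{l_blind}
Let $W\subset W'\subsetneq\R/\pi\Z$, with $W$ nonempty and compact and $W'$ open,
and let $\eps>0$. There is a finite union of disjoint diamonds, of total
perimeter~$1$, such that no line with direction in~$W$ meets two of them, and whose
projection along any direction outside~$W'$ has length at most~$\eps$.
\end{lmm}

\pf For $\vartheta\in W$ and $\alpha,\alpha'\notin W'$ we have
$|\sin(\alpha-\vartheta)|\geq\kappa$ for some $\kappa>0$. Hence
$|\sin(\alpha-\vartheta)|\leq e^{|\alpha-\alpha'|/\kappa}|\sin(\alpha'-\vartheta)|$.
Let $\alpha_0<\dots<\alpha_k$ be a $\delta$-net of $[0,\pi)\setminus W'$.

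Start with a unit segment of direction~$\alpha_0$. At stage~$j$, cut each segment
into many equal parts. Replace each part by a segment with the same center, of
direction~$\alpha_j$, with length multiplied by
$e^{-2(\alpha_j-\alpha_{j-1})/\kappa}$. After stage~$k$, subdivide once more, and
replace each part by a concentric diamond whose diameter is $\kappa/2$ times its
length.

Along any $\vartheta\in W$, each new piece projects strictly inside the projection
of the part it replaces. So these projections are disjoint. The final perimeter is
at least $\kappa e^{-2\pi/\kappa}$, whatever $\delta$ is. A small neighborhood of
stage~$j$ has projections of length at most $2\delta$ along all directions within
$\delta$ of~$\alpha_j$. With fine enough subdivisions, all later stages stay in that
neighborhood. It remains to take $\delta$ small and rescale. \qed

\noindent\textbf{The tube.} Let $H_k=\lceil100k\log^2(k+2)\rceil$, so that
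$\sum H_k^{-1}<\infty$ and $\sum H_k^{-1}\log H_k=\infty$. Let $M_1$ be a large
integer and $M_{k+1}=10M_kH_k$. Put $w_i=10^{-i-2}$ and $u_i=2+\sum_{l<i}w_l$. Split
the positive integers into consecutive finite groups $I_1,I_2,\dots$ with
\begin{equation}
\label{groups}
 w_i\sum_{k\in I_i}H_k^{-1}\log H_k\geq1,
\end{equation}
and put $\eps_i=\min_{k\in I_i}(2M_kH_k)^{-2}$.

We define the \emph{block of type} $k\in I_i$, writing $M,H,w,u$ for
$M_k,H_k,w_i,u_i$. From $[0,2M)\times(0,4)$ remove:
\begin{itemize}
\item the \emph{end wall} $[M-1,M]\times[0,1]$;
\item the \emph{roof} $[1,M]\times[1,1+1/M]$, except for its part with
$M-3<x_\e<M-3+1/M$, the \emph{pinhole};
\item a \emph{cloud} in the square $Q=[M-3,M-3+w]\times[u,u+w]$.
\end{itemize}
The rectangle $(1,M-1)\times(0,1)$, open on the left, is the \emph{channel}. Let
$F=[M-4,M-2]\times\{0\}$ be the piece of its floor below the pinhole.

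To build the cloud, divide $Q$ into $n^2$ equal cells. For each cell choose
$\alpha\in M^{-1}\Z$ within $1/M$ of the direction from its center to that of the
pinhole. Apply Lemma~\ref{l_blind} with $\eps=\eps_i$,
\[
 W=[1/(MH),1/M]\cup[\alpha-5/M,\alpha+5/M],
\]
and $W'$ the open $1/(2MH)$-neighborhood of~$W$. Scale the resulting set, a
\emph{grain}, to perimeter $w/(10n^2)$, and place it at the center of the cell. The
shapes come from a finite list independent of~$n$, so grains have diameter
$O(n^{-2})$. We fix $n$ so large that the following hold.
\begin{itemize}
\item[(V1)] Seen from a point of a grain, the other grains of the cloud hide at most
a quarter of any interval $J$ of directions with $1/(MH)\leq|J|\leq1$. Also, all
lines through that point and the pinhole have directions in the set~$W$ of that
grain.
\item[(V2)] Seen from a point at distance at least~$1$, the cloud hides at most
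$\eps_i$ of the directions in $[0,1/(2MH)]$, in Lebesgue measure.
\end{itemize}
For (V1), a grain hides an angle of at most its perimeter divided by its distance.
The other grains within distance~$\delta$ of the point~$x$ contribute $O(\delta/w)$,
and the rest form a Riemann sum. So, uniformly in $x$ and~$J$, the hidden angle is at
most
\[
 \frac1{10w}\int_{Q\cap\,\text{sector}(x,J)}\frac{dz}{\|z-x\|}+o(1)
 \leq\frac{\sqrt2}{10}|J|+o(1).
\]
For (V2), radial projection is affine on each grain up to an error $O(n^{-4})$. A
grain met in a direction outside its~$W'$ therefore hides at most
$\eps_iw/(10n^2)+O(n^{-4})$, and we sum over the grains.

Now concatenate i.i.d.\ blocks, type $k\geq2$ having probability $1/(M_kH_k)$ and
type~$1$ the remaining probability. The mean length is finite, since
$\sum H_k^{-1}<\infty$. The stationary version is a random tube with locally
polygonal boundary and $\nu(U_j)\leq C$. In particular \eqref{finite_T} applies.

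\begin{lmm}
\label{l_channel}
Start the walk on a wall of a channel, and kill it when it leaves the channel. Its
expected occupation measure during the first $CM$ steps dominates $cM\nu|_F$.
\end{lmm}

\pf Let $Y_n\in[0,M-2]$ be the horizontal distance to the end wall. In the straight
strip $\R\times(0,1)$, the horizontal steps are i.i.d.\ copies of a
variable~$\Delta$ with positive mean and an exponential left tail. Choose $r$ large
and $\gamma\in(0,\lambda)$ small, so that $Ee^{-\gamma(\Delta\wedge r)}<1$. When
$Y_n\geq r$, the next step can be coupled with~$\Delta$ so that it either kills the
walk or is at least $\Delta\wedge r$. With~\eqref{basic}, this gives
\begin{equation}
\label{lyap}
 \Eo^x[e^{\gamma Y_n};\text{alive}]\leq(1-c)^ne^{\gamma Y_0}+C .
\end{equation}
Fix $C_1$ such that the right-hand side is at most $1+C$ for $n\geq C_1M$.

A step leaves through the pinhole with probability at most $C/M$, and through the
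left opening with probability at most $e^{-\gamma(M-2-Y_n)}$. By~\eqref{lyap}, the
walk survives $2C_1M$ steps with probability at least
\[
 (1-C/M)^{2C_1M}-Ce^{-\gamma(M-2-Y_0)}-CMe^{-\gamma M}.
\]
This is at least~$c$ if $M_1$ and $M-2-Y_0$ exceed a large constant. The latter can
be arranged by one initial jump, at the cost of a constant factor. Using
\eqref{lyap} again, at each time in $[C_1M,2C_1M]$ the walk is alive with $Y_n\leq C$
with probability at least~$c$. From such a position, the sum of the laws of the next
three positions dominates $c\nu|_F$. \qed

\begin{lmm}
\label{l_time}
From any point of a block of type~$k$, the expected time to pass its right end is at
most~$CM_k$.
\end{lmm}

\pf Let $A_j=[j,j+1)\times\{4\}$. Any two points of $A_j\cup A_{j+1}$ see a common
set of length at least~$c$, at bounded distance, on the floor or on top of a roof; a
cloud hides from them an angle of at most $10^{-4}$. So
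\begin{equation}
\label{top}
 \hat K^2\geq c\quad\text{on }(A_j\cup A_{j+1})^2 .
\end{equation}
Summing Lemma~\ref{l_osc} along $A_j,A_{j+1},\dots$ bounds the expected number of
visits to~$A_j$ by~$C$, for every absolutely continuous initial law. By waiting for
the first move, we get $G(x,A_j)\leq C$ for all~$x$.

If from each point of~$B$ the expected number of visits to~$B'$ in the next~$l$
steps is at least~$p$, then $G(x,B)\leq lG(x,B')/p$. We use this with $B'$ a piece
of the top wall of bounded length, in three cases.
\begin{itemize}
\item For the points of a unit slab outside the top wall, the channels and the
clouds, take $l=1$ and $p=c$.
\item For a cloud, take $l=2$ and $p=c/M$. Indeed, by (V1), an upper side of a
diamond sees the top wall in most of the nearly vertical directions of~$W$. From a
lower side, a nearly vertical jump lands on an upper side or on the roof with
probability at least~$c$.
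\item For a channel, take $l=CM$ and $p=c$. This follows from
Lemma~\ref{l_channel}, since a fixed portion of~$F$ sees the top wall through the
pinhole, along rays missing~$Q$, under an angle at least~$c/M$.
\end{itemize}
Thus the expected total time in our block is at most~$CM_k$.

Let $a$ be its left end, $B=\{y_\e<a\}$, and $B_r=\{a-r\leq y_\e<a-r+1\}$. Each
channel and cloud is followed by an empty stretch of length~$M$, so
$G(x,B_1\cup\dots\cup B_r)\leq Cr$. By reversibility,
\[
 \int_BG(y,B)\,d\pi(y)\leq2\sum_{r\geq1}\int_{B_r}G(y,B_1\cup\dots\cup B_r)\,d\pi(y)
 \leq Ce^{\lambda a}.
\]
Chords crossing $\{y_\e=a\}$ have length at least~$1$. Hence
$P(z,\cdot)\leq Ce^{-\lambda a}\pi$ on~$B$, for $z$ in the block. The first entry
into~$B$, if it occurs before the block is passed, thus has law at most
$CM_ke^{-\lambda a}\pi|_B$. So the expected time in~$B$ before the passage is also at
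most~$CM_k$. \qed

\begin{lmm}
\label{l_launch}
Let a block of type $k\in I_i$, with right end~$a$, be followed by $M_kH_k$ blocks of
smaller types. Then, for $x$ on a wall of its channel,
\[
 \Eo^x[O_a\wedge M_kH_k]\geq c\,w_iM_k\log H_k .
\]
\end{lmm}

\pf Let $B$ be the boundary of the cloud, and $B'$ the union of the lower right sides
of its diamonds. By (V1), each point of~$B'$ sees $F$ through the pinhole under an
angle at least~$c/M$. By Lemma~\ref{l_channel} and the symmetry of~$K$, the law of
the first position outside the channel dominates $c\nu|_{B'}$.

An oriented line carries at most one chord from $B$ to~$B^c$. By
Lemma~\ref{l_blind}, and since $|W'|+\eps_i\leq C/M$, the lines meeting~$B$ have
measure at most $C\nu(B)/M$. As in~\eqref{flux}, this gives
$\int_BP(y,B^c)\,d\pi\leq C\pi(B)/M$. Let $P_B$ be the kernel killed outside~$B$. For
$l\leq cM$, invariance and reversibility give
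\[
 \int P_B^l{\mathbf 1}_{B'}\,d\pi\geq\pi(B')-Cl\pi(B)/M\geq\pi(B')/2 .
\]
By the Cauchy--Schwarz inequality,
\[
 \int_{B'}P_B^{2l}{\mathbf 1}_{B'}\,d\pi=\int(P_B^l{\mathbf 1}_{B'})^2\,d\pi
 \geq\frac{\pi(B')^2}{4\pi(B)}\geq c\,\pi(B').
\]
The density $d\pi/d\nu$ varies by a bounded factor on~$B$. Hence the expected number
of visits to~$B'$ before~$T_a$ is at least $cM\nu(B')\geq cwM$.

Consider the rays from a point of~$B'$ with directions in $[\vartheta,2\vartheta]$,
where $1/(MH)\leq\vartheta\leq1/(12M)$. They do not meet their own grain again, and
by (V1) at most a quarter of them meet the cloud. In the next $MH$ blocks, they pass
above the roofs and above the clouds of earlier groups. By (V2), the clouds of
smaller types in~$I_i$ hide an angle of at most $MH\eps_i\leq\vartheta/4$. So at least
half of these rays travel a horizontal distance at least $1/(3\vartheta)$, and
overshoot~$a$ by at least $1/(6\vartheta)$. Summing over dyadic~$\vartheta$, each
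visit to~$B'$ contributes at least $c\log H$ to the expectation. \qed

\noindent\textit{Proof of Theorem~\ref{t_ex}.} Start at $(0,4)$, and let
${\mathbf P},{\mathbf E}$ refer to the annealed law. Let $[a_j,a_{j+1})$, $j\geq1$,
be the blocks to the right of the origin, with i.i.d.\ types~$k_j$. Let $L_j$ be the
event that $\xi_{T_{a_j}}$ lies in block~$j$. Its quenched probability does not
depend on the blocks after~$j$. The intervals $[a_{j+1},a_{j+1}+O_{a_{j+1}})$ for
which $L_j$ occurs are disjoint. So for every~$s$,
\begin{equation}
\label{disjoint}
 \sum_{j\leq n}{\mathbf E}\big[{\mathbf 1}_{L_j}(O_{a_{j+1}}\wedge s)\big]
 \leq n\,\IE(a_2-a_1)+s .
\end{equation}

Fix $k_*$. From any point of a block~$j$ of type at most~$k_*$, the walk reaches the
channel of block $j+1$, before passing that block, with probability at least
$c(k_*)>0$. Indeed, it can reach the top wall as in Lemma~\ref{l_time}, follow it
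by~\eqref{top} to $[a_{j+1}-0.1,a_{j+1}]\times\{4\}$, and jump to
$[a_{j+1}+1.1,a_{j+1}+1.2]\times\{0\}$.

For $k\geq2$, a block has type at least~$k$ with probability at most $2/(M_kH_k)$.
Hence, with probability at least $c/(M_kH_k)$, block $j+1$ has type~$k$ and
satisfies the hypothesis of Lemma~\ref{l_launch}. It follows that
\[
 {\mathbf E}\big[{\mathbf 1}_{L_{j+1}}(O_{a_{j+2}}\wedge s)\big]
 \geq c(k_*)\,{\mathbf P}[L_j,k_j\leq k_*]
 \sum_i\ \sum_{\substack{k\in I_i,\ k\geq2\\M_kH_k\leq s}}\frac{w_i\log H_k}{H_k}.
\]
By~\eqref{groups}, the double sum tends to infinity with~$s$. Comparing
with~\eqref{disjoint}, we obtain $\sum_{j\leq n}{\mathbf P}[L_j,k_j\leq k_*]=o(n)$.

Outside $L_j$ we have $T_{a_{j+1}}=T_{a_j}$. Lemma~\ref{l_time} therefore gives
\[
 {\mathbf E}[T_{a_{n+1}}-T_{a_1}]\leq C\sum_{j\leq n}{\mathbf E}[M_{k_j};L_j]
 \leq o(n)+Cn\sum_{k>k_*}H_k^{-1}.
\]
Since $k_*$ is arbitrary, $T_{a_n}/n\to0$ in probability, and so a.s.\ along a
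subsequence. As $a_n\geq n-1$, we conclude that $\limsup Z_n/n=\infty$ a.s. The
harmonic function $x\mapsto\Po^x[\limsup Z_n/n<\infty]$ thus vanishes at $(0,4)$. By
Lemma~\ref{l_conn} and~(A1), it vanishes everywhere. \qed

\end{document}
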